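\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\W}{\mathcal W}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\px}{\partial_x}
\newcommand{\eps}{\varepsilon}

\title{\bf Asymptotic stability of solitary waves to the Benjamin equation:\\ arbitrary speeds and $L^2$ perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $\gamma>0$ we prove that the ground states of the Benjamin equation are orbitally and asymptotically stable at every speed $c>0$, under perturbations that are small only in $L^2$. Asymptotic stability was previously known for $c\gg\gamma^2$ and perturbations small in $H^1$. The proof combines a non-perturbative linear Liouville theorem with a Lyapunov functional at the $L^2$-level. In the physical case $\gamma<0$ we obtain the same conclusion for fast waves. It also holds at all speeds $c>\gamma^2/3$ outside a discrete set, for as long as the branch of fast waves satisfies the classical criterion of orbital stability.
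\end{abstract}

\section{Introduction}
This paper concerns the Benjamin equation
\begin{equation}\label{B}
\partial_tu+\px^3u+\gamma\mathcal H\px^2u+u\px u=0 ,
\end{equation}
where $\gamma\in\R$ and the Hilbert transform is normalized by $\mathcal H\px=-D$, with $D$ the Fourier multiplier of symbol $|\xi|$. For $\gamma<0$, the physical case, it was introduced in \cite{Ben} as a model of interfacial waves with strong capillarity. The value $\gamma=0$ gives the KdV equation, and for $\gamma>0$ slow waves are governed by the Benjamin--Ono (BO) equation. The flow is global and continuous in $H^s(\R)$ for all $s\ge0$ (see \cite{Lin,CGX}). It preserves
$$
M(u)=\frac12\int u^2\qquad\text{and}\qquad E(u)=\int\Bigl(\frac12u_x^2+\frac\gamma2uDu-\frac16u^3\Bigr).
$$
We write $\|\cdot\|$ and $\ip\cdot\cdot$ for the norm and scalar product of $L^2(\R)$, $\jx=\sqrt{1+x^2}$, and
$$
G_c=D^2+\gamma D+c,\qquad c_\gamma=\begin{cases}0&\text{if }\gamma\ge0,\\ \gamma^2/3&\text{if }\gamma<0.\end{cases}
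$$
The number $c_\gamma$ is the largest group velocity of linear waves. A function $Q(x-ct)$ is a solitary wave when
\begin{equation}\label{eqQ}
G_cQ=\tfrac12Q^2,\qquad Q\in H^1(\R)\setminus\{0\}.
\end{equation}
A \emph{ground state} is an even solution that minimizes $\ip{G_cu}u/(\int u^3)^{2/3}$ among even functions with $\int u^3>0$.

Ground states exist for $c>0$ if $\gamma\ge0$ and for $c>\gamma^2/4$ if $\gamma<0$ (see \cite{CB,ADM1}). They are unique and orbitally stable in $H^1$ when $c\gg\gamma^2$, and also when $\gamma>0$ and $c\ll\gamma^2$ (see \cite{ABR,ADM1}). For $\gamma>0$, Su, Zhang and Zhang \cite{SZZ} recently proved at every speed that the positive solution of Morse index one is unique and nondegenerate; they do not address its stability. For $\gamma<0$, stability of the set of energy minimizers is shown in \cite{Ang}, and spectrally stable waves are constructed in \cite{HSS}. To our knowledge, the only result on asymptotic stability is that of Abdallah, Darwich and Molinet \cite{ADM2}. They treat $c\gg\gamma^2$ by perturbation from KdV, for perturbations small in $H^1$, and obtain convergence on $x>ct/2$.

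Our purpose is to leave this perturbative regime. For an even solution $Q$ of \eqref{eqQ} we set $L=G_c-Q$ and consider two conditions.
\begin{itemize}
\item[(H1)] $L$ has exactly one negative eigenvalue, which is simple, $\ker L=\R Q'$, and $\ip{L^{-1}Q}Q<0$.
\item[(H2)] If $\omega\in\R\setminus\{0\}$ and $v\in H^1(\R;\C)$ satisfy $Lv'=i\omega v$, then $v=0$.
\end{itemize}
Condition (H1) is the classical criterion of orbital stability in $H^1$ \cite{W}. Under (H1), $Q$ lies on a smooth local branch $c\mapsto Q_c$ of even solutions, and $\frac d{dc}\|Q_c\|^2>0$. Condition (H2) says that $\px L$ has no nonzero imaginary eigenvalue, as one sees by passing from $v$ to $v'$ and from an eigenfunction $f$ to $Lf$.

\begin{theorem}[Linear Liouville property]\label{thL}
If $\gamma\ge0$ and $c>0$, every ground state satisfies {\rm(H1)} and {\rm(H2)}.
\end{theorem}

\begin{theorem}[Asymptotic stability]\label{thA}
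Let $c_0>c_\gamma$ and let $Q_{c_0}$ be an even solution of \eqref{eqQ} with speed $c_0$ that satisfies {\rm(H1)} and {\rm(H2)}. This applies to the ground state in each of the following cases:
\begin{itemize}
\item[(a)] $\gamma\ge0$ and $c_0>0$ is arbitrary;
\item[(b)] $\gamma<0$ and $c_0>r_0\gamma^2$, where $r_0$ is an absolute constant.
\end{itemize}
For every $\beta\in\,]c_\gamma,c_0[$ there are $\eps_0,C>0$ with the following property. Let $u$ be the solution of \eqref{B} with data $u_0\in L^2(\R)$, where $\eps:=\|u_0-Q_{c_0}\|\le\eps_0$. Then there are $C^1$-functions $c(t),\rho(t)$ such that $\eta(t)=u(t,\cdot+\rho(t))-Q_{c(t)}$ satisfies
\begin{equation}\label{main1}
\sup_{t\ge0}\bigl(\|\eta(t)\|^2+|c(t)-c_0|^2\bigr)+\int_0^\infty\!\!\int_\R\frac{\eta^2+\eta_x^2}{1+x^2}\,dx\,dt\le C\eps^2 .
\end{equation}
Both $c(t)$ and $\dot\rho(t)$ converge to some $c^*$ as $t\to+\infty$, and
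\begin{equation}\label{main2}
\lim_{t\to+\infty}\|u(t)-Q_{c^*}(\cdot-\rho(t))\|_{L^2(]\beta t,+\infty[)}=0 .
\end{equation}
If moreover $u_0\in H^1(\R)$, with no restriction on its $H^1$-norm, then \eqref{main2} holds in $H^1(]\beta t,+\infty[)$ and $u(t,\cdot+\rho(t))\rightharpoonup Q_{c^*}$ in $H^1(\R)$.
\end{theorem}

For $\gamma>0$ the limit $Q_{c^*}$ is the ground state of speed $c^*$, by \cite{SZZ}. That paper is not otherwise used.

Now fix $\gamma<0$. The fast waves are close to rescaled KdV solitons and satisfy (H1). Let $]r_*\gamma^2,+\infty[$, with $r_*\ge1/4$, be the largest interval of speeds on which their branch can be continued while (H1) holds.

\begin{theorem}[The physical case]\label{thP}
Let $\gamma<0$ and $\mathcal I=\,]\max(r_*,\frac13)\gamma^2,+\infty[$. On this branch, the set of speeds $c\in\mathcal I$ at which {\rm(H2)} fails is bounded and has no accumulation point in $\mathcal I$. Theorem \ref{thA} applies at all other speeds in $\mathcal I$.
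\end{theorem}

\begin{remark}
For $\gamma>0$ the range of speeds is complete. For $\gamma<0$ it is not. We do not prove that $r_*\le1/3$ or that the exceptional set is empty, the constant $r_0$ is not explicit, and we say nothing about $\gamma^2/4<c\le\gamma^2/3$, where radiation is at least as fast as the wave.
\end{remark}

To prove Theorem \ref{thL} we use a virial identity for the dual equation $v_t=Lv_x$, an idea due to Martel \cite{Mar}. The quadratic form that appears, and the orthogonality to $(xQ)'$, were used by Kenig and Martel \cite{KM} for the explicit BO soliton. Here $Q$ is not explicit. We replace formulas by three pieces of information: the Morse index of $L$, a comparison with the BO soliton, and the fact that $Q$ is a superposition of Gaussians.

For Theorem \ref{thA} we use a direct virial argument in the spirit of \cite{MM}, with the arctangent weight of \cite{KM}. The virial is corrected by a time average along the linearized flow, and the mass is corrected by a function of the generator of that flow. A related use of spectral information, through Kato smoothing, is made in \cite{CDM} for the generalized BBM equation in the energy space. Stability in $L^2$ is known for KdV \cite{MV,MT} and BO \cite{BKV}, which are integrable. Finally, excluding a discrete set of parameters by analyticity goes back to Pego and Weinstein \cite{PW}. Their exponential weights are not available here, so we use complex dilations \cite{AC}.

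The scaling $u\mapsto\lambda^2u(\lambda^3t,\lambda x)$ changes $(\gamma,c)$ into $(\lambda\gamma,\lambda^2c)$. Hence the reference wave will always have speed $1$, and we write $G=G_1$. The letter $\kappa$ denotes positive constants.

\section{Almost monotonicity of the mass and of the energy}
For $A\ge1$ we set
$$
\Phi=\Phi_A=A\arctan(x/A),\qquad \zeta=\zeta_A=\sqrt{\Phi_A'}=\langle x/A\rangle^{-1},\qquad K_c=3D^2+2\gamma D+c,\qquad K=K_1 .
$$
The form of $K_c$ is coercive on $H^1$ exactly when $c>c_\gamma$. Calder\'on's estimate \cite{Cal} states that $\|[D,\theta]f\|\lesssim\|\theta'\|_{L^\infty}\|f\|$. Taking $\theta=\zeta^{-1}$ gives
\begin{equation}\label{wD}
\|\zeta Df\|\lesssim\|\zeta f\|_{H^1}.
\end{equation}
The next lemma is a variant of estimates in \cite{KM} and is proved in the appendix.

\begin{lemma}\label{lcom}
The operator $\zeta^{-1}[\Phi,\px D]\zeta^{-1}+2D$ is bounded on $L^2$, with norm $O(1/A)$. Consequently, for $f\in H^3$ and $y=\zeta f$,
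\begin{equation}\label{com}
2\ip{\Phi f}{\px G_cf}=-\ip{K_cy}y+O(A^{-1})\|y\|^2 .
\end{equation}
\end{lemma}

\begin{proposition}\label{pmono}
Let $\beta'>c_\gamma$. There are $A,\delta,\kappa>0$ such that the following holds. Let $f$ be a smooth solution of $f_t=\px(G_0f-f^2/2)+F$ with $\|f(t)\|\le\delta$. For $s_0\in\R$ set $\Psi=\frac\pi2A+\Phi_A(x-s_0-\beta't)$, $y=\sqrt{\Psi_x}f$, and
$$
I=\int\Psi f^2,\qquad J=\int\Psi\Bigl(f_x^2+\gamma fDf-\frac13f^3\Bigr).
$$
Then, with $C$ depending also on $\sup_t\|f\|_{L^\infty}$,
\begin{align}
\dot I&\le-\kappa\|y\|_{H^1}^2+2\ip{\Psi f}F,\label{monoI}\\
\dot J&\le C\|y\|_{H^1}^2+2\ip{\Psi f_x}{F_x}+\ip{\gamma\Psi Df+\gamma D(\Psi f)-\Psi f^2}F.\label{monoJ}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{com},
$$
\dot I=-\ip{K_{\beta'}y}y+O(A^{-1})\|y\|^2+\tfrac23\textstyle\int fy^2+2\ip{\Psi f}F .
$$
Since $|\int fy^2|\lesssim\delta\|y\|_{H^1}^2$, this gives \eqref{monoI} for $A$ large and $\delta$ small.

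In $\dot J$, the terms containing $F$ are those displayed, and the term containing $\Psi_t$ is $O(\|y\|_{H^1}^2)$ by \eqref{wD}. With $w=G_0f-f^2/2$, the remaining part is
$$
\ip{2\Psi w-2\Psi_xf_x+\gamma[D,\Psi]f}{w_x}.
$$
We integrate by parts and use $f_{xx}=-w+\gamma Df-f^2/2$ and $\px[D,\Psi]=[\px D,\Psi]-\Psi_xD$. This part becomes
$$
-3\int\Psi_xw^2+\int wh,\qquad h=2\Psi_{xx}f_x+\Psi_x(3\gamma Df-f^2)-\gamma[\px D,\Psi]f .
$$
Lemma \ref{lcom} and \eqref{wD} give $\|\Psi_x^{-1/2}h\|\le C\|y\|_{H^1}$. Young's inequality yields \eqref{monoJ}.
\end{proof}

\section{The linear Liouville theorem}
\subsection{Some properties of the solitary waves}
Let $\gamma>-2$ and let $Q$ be an even solution of \eqref{eqQ} with $c=1$. The space $\Y=\{f\in H^\infty:\ xf\in H^\infty\}$ is contained in $L^1$ and is stable under $\px$, $D$ and products. The following standard lemma is proved in the appendix.

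\begin{lemma}\label{ldecay}
{\rm(i)} We have $Q,\,xQ'\in\Y$ and $\jx^2Q^{(j)}\in L^\infty$ for all $j\ge0$. If $f\in H^1$ and $Lf\in\Y$, then $f\in\Y$.

{\rm(ii)} Assume that $L$ is injective on even functions. Then $Q$ extends to a locally unique family of even solutions of $(\alpha D^2+\gamma'D+c)Q=Q^2/2$, for complex $(\alpha,\gamma',c)$ near $(1,\gamma,1)$. This family is holomorphic in any given finite set of the norms in {\rm(i)}.
\end{lemma}

We set
$$
U=(xQ)',\qquad N=\|Q\|^2,\qquad \mu_j=\ip{D^jQ}Q/N .
$$
Differentiating \eqref{eqQ} with respect to translations and dilations, we find
\begin{equation}\label{id1}
LQ=-\tfrac12Q^2,\quad LQ'=0,\quad LQ''=(Q')^2,\quad L(xQ')=(2D^2+\gamma D)Q,\quad LU=(D^2-1)Q .
\end{equation}
By scaling, $\ip{D^jQ}U=\frac{j+1}2\mu_jN$. Testing \eqref{eqQ} against $1$, $Q$ and $xQ'$ gives
\begin{equation}\label{id2}
\int Q=\frac N2,\qquad 5\mu_2+2\gamma\mu_1=1,\qquad \int Q^3=2(1+\gamma\mu_1+\mu_2)N=3(1-\mu_2)N .
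\end{equation}
The virial operator is
$$
B=\px Lx-xL\px=K-U .
$$
It satisfies $BQ=\px L(xQ)$ and $\ip{BQ}Q=0$. By \eqref{com}, for real $v\in H^3$,
\begin{equation}\label{vir}
\ip{Bv}v=-2\lim_{A\to\infty}\ip{Lv'}{\Phi_Av}.
\end{equation}
Suppose that $v=p+iq\in H^1$ solves $Lv'=i\omega v$ with $\omega$ real. Then $v\in H^\infty$, $Lp'=-\omega q$ and $Lq'=\omega p$. Therefore
\begin{equation}\label{vir2}
\ip{Bp}p+\ip{Bq}q=0 .
\end{equation}

\subsection{Estimates on the ground states for $\gamma\ge0$}
Until the end of this section, $\gamma\ge0$ and $Q$ is a ground state. In every dimension, the operator
$$
G^{-1}=\int_0^\infty e^{-t}e^{-tD^2}e^{-t\gamma D}\,dt
$$
is the convolution with a positive, radial, strictly decreasing function. In particular $Q>0$. By symmetric rearrangement, $Q$ minimizes $\ip{Gu}u/\|u\|_{L^3}^2$ over all of $H^1$. By duality, $Q^2$ maximizes $\ip{G^{-1}w}w/\|w\|_{L^{3/2}}^2$. The strict Riesz inequality \cite[Theorem 3.9]{LL} then shows that $xQ'\le0$.

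The second variation gives $L\ge0$ on $\{Q^2\}^\perp$. Since $LQ=-Q^2/2$, it follows that
\begin{equation}\label{morse}
\ip{Lv}v\ge-\frac{\ip v{Q^2}^2}{2\int Q^3},\qquad v\in H^1 .
\end{equation}

\begin{lemma}\label{lgauss}
There is a positive measure $\pi_Q$ on $]0,\infty[$ such that $Q(x)=\int e^{-tx^2}d\pi_Q(t)$. Moreover,
\begin{equation}\label{gauss}
\|xQ'\|^2\le\frac34N,\qquad\text{and}\qquad \int Uv^2\le\frac N{16}\ip{Dv}v\quad\text{for all odd }v\in H^1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $Q_j=(-x^{-1}\px)^jQ$, regarded as a radial function on $\R^{2j+1}$. Its Fourier transform is $(2\pi)^j\hat Q(|\xi|)$. Hence $Q_j\in H^\infty(\R^{2j+1})$, and for $j\ge1$ Leibniz' rule gives
$$
GQ_j=QQ_j+h_j\ \text{ in }\R^{2j+1},\qquad h_j=\frac12\sum_{0<i<j}\binom jiQ_iQ_{j-i}.
$$
We know that $Q_0,Q_1\ge0$. Assume that $Q_0,\dots,Q_j\ge0$. Then $Q_0,\dots,Q_{j-1}$ are radially nonincreasing. So $h_j$ belongs to the closed cone $\mathcal C\subset L^2(\R^{2j+1})$ of nonnegative, radially nonincreasing functions.

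The operator $T=Q^{1/2}G^{-1}Q^{1/2}$ is compact, nonnegative and positivity improving, and it preserves $\mathcal C$. By the Perron--Frobenius theorem and power iteration, its top eigenvalue is simple with a positive eigenfunction $e\in\mathcal C$. The function $w=Q^{1/2}Q_j\ge0$ is nonzero and solves
$$
w=Tw+h,\qquad h=Q^{1/2}G^{-1}h_j\in\mathcal C .
$$
Testing against $e$ gives $\|T\|\le1$. Thus, in $w=\sum_{k<n}T^kh+T^nw$, the last term converges to a nonnegative multiple of $e$. It follows that $w\in\mathcal C$ and $Q_j=G^{-1}(Q^{1/2}w+h_j)\in\mathcal C$, that is, $Q_{j+1}\ge0$. By induction $s\mapsto Q(\sqrt s)$ is completely monotone, and Bernstein's theorem provides $\pi_Q$.

The first bound in \eqref{gauss} follows from
$$
\|xQ'\|^2=\iint\frac{3st}{(s+t)^2}\sqrt{\frac\pi{s+t}}\,d\pi_Q(s)\,d\pi_Q(t),\qquad N=\iint\sqrt{\frac\pi{s+t}}\,d\pi_Q(s)\,d\pi_Q(t).
$$
The second bound reads $\int(xQ)'v^2\le\frac18(\int Q)\ip{Dv}v$. This is linear in $Q$ and dilation invariant, so it suffices to prove it for $e^{-x^2/4}$ in place of $Q$.

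The function $f=x(3+x^2)(1+x^2)^{-2}$ satisfies $Df=8x(1+x^2)^{-3}$. For odd $v=fw\in C_c^\infty$ we have
\begin{multline*}
\ip{Dv}v-\int\frac{8v^2}{(1+x^2)(3+x^2)}\\
=\frac1\pi\int_0^\infty\!\!\int_0^\infty f(x)f(x')\Bigl(\frac1{(x-x')^2}-\frac1{(x+x')^2}\Bigr)(w(x)-w(x'))^2\,dx\,dx'\ge0 .
\end{multline*}
With $s=x^2/4$, it remains to check that $(1-2s)(1+4s)(3+4s)\le2\sqrt\pi\,e^s$ for $s\ge0$. Since $32s^3\ge\frac32s-\frac18$, the left-hand side satisfies
$$
3+10s-16s^2-32s^3\le3.125+8.5s-16s^2\le3.54(1+s)\le2\sqrt\pi\,e^s .\qedhere
$$
\end{proof}

Define $a\in\,]0,\frac15]$ by $5a+\gamma\sqrt{2a}=1$, and set $\ell=(2a)^{-1/2}$. Thus $\gamma=(1-5a)\ell$.

\begin{lemma}\label{lmom}
We have $\mu_2\le a$, $N\le8\pi\ell(1-a)^2$, and
\begin{equation}\label{mom}
\|D^2Q-\mu_2Q\|^2\le\frac47\mu_2N,\qquad \min_{t\in\R}\|xQ-tQ'\|^2\le3\Bigl(\frac14-a\Bigr)\frac N{\mu_2}.
\end{equation}
\end{lemma}

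\begin{proof}
{\bf Step 1.} The function $\psi_l=(1+x^2/l^2)^{-1}$ satisfies
$$
\|\psi_l\|^2=\frac{\pi l}2,\qquad\int\psi_l^3=\frac{3\pi l}8,\qquad\frac{\ip{D\psi_l}{\psi_l}}{\|\psi_l\|^2}=\frac1{2l},\qquad\frac{\|\psi_l'\|^2}{\|\psi_l\|^2}=\frac1{2l^2}.
$$
It maximizes $\int|u|^3/(\|u\|^2\|D^{1/2}u\|)$ on $H^{1/2}$ (see \cite{AT,FL}). Take $l=1/(2\mu_1)$, and let $\psi$ be the positive multiple of $\psi_l$ with $\|\psi\|=\|Q\|$. Then $\|D^{1/2}\psi\|=\|D^{1/2}Q\|$, so $\int\psi^3\ge\int Q^3$. The minimality of $Q$ gives $\ip{GQ}Q\le\ip{G\psi}\psi$, which means $\mu_2\le2\mu_1^2$. By \eqref{id2}, $5\mu_2+\gamma\sqrt{2\mu_2}\le1$, and so $\mu_2\le a$.

Next we compare $Q$ with $\psi_\ell$:
$$
3(1-\mu_2)N=\frac{8\ip{GQ}Q^3}{(\int Q^3)^2}\le\frac{8\ip{G\psi_\ell}{\psi_\ell}^3}{(\int\psi_\ell^3)^2}=24\pi\ell(1-a)^3 .
$$
This gives the bound on $N$.

{\bf Step 2.} Set
$$
\Sigma=\tfrac12\textstyle\int Q^3,\qquad j_1=\int Q(Q')^2=(\mu_4+\gamma\mu_3+\mu_2)N,\qquad j_2=(2\mu_4+\gamma\mu_3)N .
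$$
The functions $w_1=xQ'+Q/3$ and $w_2=Q''+(j_1/\Sigma)Q$ are orthogonal to $Q^2$. By \eqref{id1},
$$
\ip{Lw_1}{w_1}=\mu_2N+\Sigma/9,\qquad\ip{Lw_2}{w_2}=j_1^2/\Sigma,\qquad\ip{Lw_1}{w_2}=j_1/3-j_2 .
$$
The Cauchy--Schwarz inequality for $L$ on $\{Q^2\}^\perp$, together with $\mu_2\le1/5$, yields
$$
\frac{j_2}{j_1}\le\frac13+\frac13\sqrt{\frac{1+5\mu_2}{1-\mu_2}}\le\frac23+\mu_2<1 .
$$
Hence $\mu_4\le\frac{2+3\mu_2}{4-3\mu_2}\mu_2$. The convex function $\frac{2+3\mu}{4-3\mu}-\mu$ is less than $\frac47$ at $\mu=0$ and at $\mu=\frac15$. Since $\|D^2Q-\mu_2Q\|^2=(\mu_4-\mu_2^2)N$, the first bound in \eqref{mom} follows.

{\bf Step 3.} The function $xQ$ is odd, so $\ip{L(xQ)}{xQ}\ge0$. We have $G=2(G-\frac12Q)-L$ and $(G-\frac12Q)(xQ)=[G,x]Q$. With $\sigma=\xi^2+\gamma|\xi|+1$, so that $\sigma''=2+2\gamma\delta_0$, we obtain
$$
\|xQ\|^2\le\ip{G(xQ)}{xQ}\le2\ip{[G,x]Q}{xQ}=\frac1{2\pi}\int\sigma''\hat Q^2=2N+\frac{\gamma N^2}{4\pi}.
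$$
By Step 1, $\mu_2\|xQ\|^2/N\le2a+(1-5a)(1-a)^2\le1-3a$. The projection of $xQ$ on $Q'$ has squared norm $N/(4\mu_2)$. This gives the second bound in \eqref{mom}.
\end{proof}

\begin{lemma}\label{lB}
If $v\in H^1\setminus\{0\}$ is orthogonal to $U$, then $\ip{Bv}v>0$. If $v\in H^1$ is odd, then
\begin{equation}\label{odd}
\ip{Bv}v\ge3\|v'\|^2+\|v\|^2-4\sqrt a\,\|v\|\|v'\|\ge(2\sqrt3-4\sqrt a)\|v\|\|v'\| .
\end{equation}
\end{lemma}

\begin{proof}
We have $B=L+P$ with $P=2D^2+\gamma D+|xQ'|$. We also have $Q^2=2GQ$, $Q=U+|xQ'|$ and $\int|xQ'|=N/2$. So for $v\perp U$, the Cauchy--Schwarz inequality gives
$$
\ip v{Q^2}^2=\Bigl(2\ip{v'}{Q'}+2\gamma\ip{Dv}Q+2\int|xQ'|v\Bigr)^2\le(2\mu_2+4\gamma\mu_1+2)N\,\ip{Pv}v .
$$
The last constant is strictly less than $2\int Q^3=4(1+\gamma\mu_1+\mu_2)N$. The first claim now follows from \eqref{morse}.

For odd $v$, \eqref{gauss} gives $\ip{Bv}v\ge3\|v'\|^2+\|v\|^2-(\frac N{16}-2\gamma)\ip{Dv}v$. By Lemma \ref{lmom},
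$$
\frac N{16}-2\gamma\le\ell\Bigl(\frac\pi2(1-a)^2-2+10a\Bigr)\le4\sqrt2\,a\ell=4\sqrt a .
$$
By convexity, the middle inequality only has to be checked at $a=0$ and $a=\frac15$. Since $\ip{Dv}v\le\|v\|\|v'\|$, we obtain \eqref{odd}.
\end{proof}

\subsection{Proof of Theorem \ref{thL}}
{\bf Step 1.} Proof of (H2).
Let $v=p+iq\neq0$ solve $Lv'=i\omega v$ with $\omega\ne0$. The system for $(p,q)$ splits according to parity. Multiplying $v$ by $i$ if necessary, we may therefore assume that $p$ is even and that $q$ is odd and nonzero. From $\omega q=-Lp'$ we get $q\perp Q'$.

Write $p=\tilde p+tQ$ with $t=2\ip pU/N$, so that $\tilde p\perp U$. By \eqref{id1},
$$
\omega\ip pU=\ip{q'}{LU}=\ip{q'}{D^2Q},\qquad\ip{BQ}p=-\ip{xQ}{Lp'}=\omega\ip q{xQ}.
$$
Since $\ip{BQ}Q=0$, identity \eqref{vir2} becomes
$$
0=\ip{B\tilde p}{\tilde p}+\ip{Bq}q+\frac4N\ip{q'}{D^2Q}\ip q{xQ}.
$$
We have $q'\perp Q$ and $q\perp Q'$. So \eqref{mom} bounds the modulus of the last term by $4\sqrt{\frac{12}7(\frac14-a)}\,\|q\|\|q'\|$. Lemma \ref{lB} and the Cauchy--Schwarz inequality in $\R^2$ now give
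$$
2\sqrt3\le4\sqrt a+4\sqrt{\tfrac{12}7\bigl(\tfrac14-a\bigr)}\le2\sqrt{19/7},
$$
which is false.

\medskip\noindent
{\bf Step 2.} The Morse index and the odd kernel.
By \eqref{morse} and $\ip{LQ}Q<0$, the Morse index of $L$ is one. If $w\in\Y$ and $\int w=0$, then Hardy's inequality applied to $\hat w$ shows that $\int_{-\infty}^xw$ belongs to $H^\infty$.

Let $w\in\ker L$ be odd. Choose $t$ such that $z=\int_{-\infty}^xw-tQ$ is orthogonal to $U$. Then $Lz'=0$, so $\ip{Bz}z=0$ by \eqref{vir}. Lemma \ref{lB} gives $z=0$, that is, $w=tQ'$.

\medskip\noindent
{\bf Step 3.} The even kernel and the sign of $\ip{L^{-1}Q}Q$.
If (H1) fails, there are $e\in\{0,1\}$, $k\ge0$ and an even $f\in\Y\setminus\{0\}$ such that
$$
Lf=-eQ,\qquad\ip fQ=-kN/2 .
$$
Integrating the equation gives $\int f=-(k+e)N/2$. Set $w=-f-(k+e)Q+(k+2e)U$. By \eqref{id1} and \eqref{id2},
$$
\int w=0,\qquad\ip wQ=0,\qquad Lw=\bigl((2k+3e)D^2+(k+e)\gamma D\bigr)Q .
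$$
The function $z=\int_{-\infty}^xw$ is odd, and $\ip{Bz}z=-2\ip{xLw}z$ by \eqref{vir}. If $k+e=0$, then \eqref{odd} forces $z=0$ and hence $f=0$, which is excluded. So we may divide $w$ and $z$ by $k+e$, and then
$$
Lw=(\alpha D^2+\gamma D)Q\qquad\text{with }2\le\alpha\le3 .
$$
Put $X=\|w\|/\sqrt N$ and $Y=\|z\|/\sqrt N$. Since $w\perp Q$,
$$
\ip w{D^2Q-\mu_2Q}=\ip w{LU}=\ip{Lw}U=\bigl(\tfrac32\alpha\mu_2+\gamma\mu_1\bigr)N=\tfrac12\bigl(1+(3\alpha-5)\mu_2\bigr)N .
$$
We apply \eqref{mom}, and use $\mu_2\le a$ and $(3\alpha-5)a<1$ to replace $\mu_2$ by $a$. This gives
\begin{equation}\label{X}
\frac1X\le\frac{4\sqrt{a/7}}{1+(3\alpha-5)a}.
\end{equation}
On the other hand, $\ip{xD^2Q}z=\ip w{xQ'+Q/2}$. By \eqref{gauss} and Plancherel's identity,
$$
\|xQ'+Q/2\|^2=\|xQ'\|^2-N/4\le N/2,\qquad\|xDQ\|^2=\|xQ'\|^2\le3N/4 .
$$
Thus \eqref{odd} yields $3X^2+Y^2-4\sqrt a\,XY\le\sqrt2\,\alpha X+\sqrt3\,\gamma Y$. We eliminate $Y$ by completing the square and then use \eqref{X}:
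$$
3\le\frac{\sqrt2\,\alpha}X+\Bigl(2\sqrt a+\frac{\sqrt3\,\gamma}{2X}\Bigr)^2\le\frac{12\sqrt2}{\sqrt7}\,\frac{\sqrt a}{1+4a}+\Bigl(2\sqrt a+\sqrt{\tfrac67}\,(1-5a)\Bigr)^2 .
$$
Here we used that $\alpha/(1+(3\alpha-5)a)$ is nondecreasing in $\alpha$. The first term on the right is at most $3\sqrt{2/7}<1.61$. The second is at most $\bigl(\sqrt{6/7}+\frac15\sqrt{7/6}\bigr)^2<1.31$. Their sum is less than $3$, a contradiction. \hfill$\square$

\section{A Lyapunov functional at the $L^2$-level}
In this section $\gamma>-\sqrt3$ and $Q$ satisfies (H1) and (H2). Let $\Pi$ be the $L^2$-orthogonal projection on $\{Q,Q'\}^\perp$, and set
$$
\X=\Pi H^1,\qquad\mathcal L=\Pi L\Pi+1-\Pi,\qquad\A=\Pi\px L\Pi .
$$
It is classical \cite{W} that (H1) makes $L$ coercive on $\X$. Hence $(f,g)_*=\ip{\mathcal Lf}g$ is an equivalent scalar product on $H^1$. There are finitely many $\varphi_i,\psi_i\in\Y$ such that
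\begin{equation}\label{A}
\A f=\px Lf+\sum_i\ip f{\varphi_i}\psi_i .
\end{equation}
For $f\in\X$ the sum equals $b(f)Q'$, where $b(f)=\ip f{(Q')^2}/\|Q'\|^2$.

Since $LQ'=0$, the operator $\A$ with domain $H^4$ is skew-symmetric for $(\cdot,\cdot)_*$. It differs from $\A_0=\px G$ by a first order operator $\mathcal V$, and
\begin{equation}\label{V}
\|\mathcal V(t\pm\A_0)^{-1}\|_{H^1\to H^1}\lesssim t^{-2/3},\qquad t\ge1 .
\end{equation}
So $\A$ is skew-adjoint. By interpolation, the domain of $|\A|^s$ is $H^{1+3s}$ for $0\le s\le1$.

Moreover, $\A$ has no eigenvalue on the complexification of $\X$. Indeed, if $\A f=i\omega f$ there, then $v=Lf$ solves $Lv'=i\omega v$. If $\omega\ne0$, then $v=0$ by (H2), and if $\omega=0$, then $v\in\C Q$. In both cases $(f,\bar f)_*=0$.

The first correction comes from the time averaging that underlies the RAGE theorem.

\begin{lemma}\label{lrage}
Let $\mathcal Q$ be a compact quadratic form on $\X$ and let $\delta>0$. There is a symmetric operator $S$, bounded from $L^2$ to $H^2$, such that $|\mathcal Q(f)+2\ip{Sf}{\A f}|\le\delta\|f\|_{H^1}^2$ for all $f\in\X$.
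\end{lemma}

\begin{proof}
By approximation and linearity we may take $\mathcal Q(f)=(f,e)_*^2$ with $e\in\X\cap H^4$. The functions $h_t=\mathcal Le^{-t\A}e$ are bounded in $H^2$. Set $Sf=\int_0^T(1-t/T)\ip f{h_t}h_t\,dt$. An integration by parts in $t$ gives
$$
\mathcal Q(f)+2\ip{Sf}{\A f}=\frac1T\int_0^T(e^{t\A}f,e)_*^2\,dt .
$$
The squared Hilbert--Schmidt norm of this form is $T^{-2}\int_0^T\!\int_0^T(e^{(t-s)\A}e,e)_*^2\,dt\,ds$. The spectral measure of $e$ has no atom, so by Wiener's theorem this tends to $0$ as $T\to\infty$.
\end{proof}

The second correction produces a norm equivalent to that of $L^2$ and exactly conserved by $e^{t\A}$. The proof is in the appendix.

\begin{lemma}\label{lcons}
There is a symmetric operator $\W$, bounded on $L^2$ and compact on $H^1$, such that $1+\W\ge\kappa>0$ on $L^2$ and $\ip{(1+\W)f}{\A f}=0$ for all $f\in H^4$.
\end{lemma}

\begin{proposition}\label{plyap}
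There are $A\ge1$, $\lambda>0$ and a symmetric operator $\mathcal T$, bounded on $L^2$ and on $H^1$, such that
$$
\F(f)=\int(1+\lambda\Phi_A)f^2+\ip{\mathcal T\zeta_Af}{\zeta_Af}
$$
is equivalent to $\|f\|^2$ and satisfies
\begin{equation}\label{lyap}
\F'(f)\A f\le-\kappa\|\zeta_Af\|_{H^1}^2+C\|(1-\Pi)f\|^2,\qquad f\in H^4 .
\end{equation}
\end{proposition}

\begin{proof}
We write $y=\zeta f$. All limits refer to $A\to\infty$.

{\bf Step 1.} Commuting $\A$ with $\zeta$.
We have $0\le A(\zeta^{-1}-1)\le\min(|x|,x^2/A)$. By dominated convergence,
\begin{equation}\label{small}
\|(\zeta^{-1}-1)h\|=o(1/A)\qquad\text{whenever }xh\in L^2 .
\end{equation}
Write $\zeta\A f=\A y+\mathcal R_Ay$, where $\mathcal R_A=\zeta[\A,\zeta^{-1}]$. All derivatives of $\zeta^{-1}$ are $O(1/A)$, and $[\px D,\zeta^{-1}]=\px[D,\zeta^{-1}]+(\zeta^{-1})'D$. So Calder\'on's estimate and \eqref{small} show that $\|\mathcal R_A\|_{H^1\to H^{-1}}=O(1/A)$.

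Let $^*$ denote the $L^2$-adjoint. For $\varphi\in C_c^\infty$ we have
$$
\mathcal R_A^*\varphi=(\zeta^{-1}-1)\A^*(\zeta\varphi)+\A^*((\zeta-1)\varphi).
$$
Here $(\zeta-1)\varphi=O(A^{-2})$ in $C_c^\infty$, and $\A^*$ preserves $\Y$. So $\|\mathcal R_A^*\varphi\|=o(1/A)$ by \eqref{small}. Thus $A\mathcal R_A^*\to0$ strongly from $H^1$ to $H^{-1}$. Since $\W$ is compact on $H^1$, we conclude that
\begin{equation}\label{WR}
\ip{\W y}{\mathcal R_Ay}=o(1/A)\|y\|_{H^1}^2 .
\end{equation}

{\bf Step 2.} The corrected mass.
Set
$$
\F_1(f)=\|f\|^2+\ip{\W y}y=\int(1-\zeta^2)f^2+\ip{(1+\W)y}y .
$$
This is equivalent to $\|f\|^2$, uniformly in $A$. By Lemma \ref{lcons},
$$
\F_1'(f)\A f=2\ip f{\A f}-2\ip y{\A y}+2\ip{\W y}{\mathcal R_Ay}.
$$
By \eqref{A}, $2\ip f{\A f}=-\int Q'f^2+2\sum_i\ip f{\varphi_i}\ip f{\psi_i}$. We have $f^2-y^2=x^2y^2/A^2$, and $x^2Q'$ is bounded. So \eqref{small} and \eqref{WR} give
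\begin{equation}\label{F1}
\F_1'(f)\A f=o(1/A)\|y\|_{H^1}^2 .
\end{equation}

{\bf Step 3.} The corrected virial.
By \eqref{com} and \eqref{A},
$$
2\ip{\Phi f}{\A f}=-\ip{Ky}y+O(A^{-1})\|y\|^2+\int(Q-\Phi\zeta^{-2}Q')y^2+2\sum_i\ip y{\zeta^{-1}\varphi_i}\ip y{\Phi\zeta^{-1}\psi_i}.
$$
We have $|\Phi\zeta^{-2}-x|\lesssim x^2/A$ and $|\Phi\zeta^{-1}|\lesssim|x|$. Therefore the right-hand side equals $-\ip{Ky}y+\mathcal Q(y)+o(1)\|y\|^2$, where
$$
\mathcal Q(y)=\int(Q-xQ')y^2+2\sum_i\ip y{\varphi_i}\ip y{x\psi_i}.
$$
This form is compact on $H^1$ and independent of $A$. Lemma \ref{lrage} provides $S$, also independent of $A$, such that
$$
\mathcal Q(y)+2\ip{Sy}{\A y}\le\tfrac12\ip{Ky}y+C\|(1-\Pi)y\|^2,\qquad y\in H^1 .
$$
By \eqref{small}, $\|(1-\Pi)y\|\le\|(1-\Pi)f\|+o(1)\|y\|$. By Step 1, $\ip{Sy}{\mathcal R_Ay}=O(1/A)\|y\|_{H^1}^2$. Since $K$ is coercive, for large $A$ the functional $\F_2(f)=\int\Phi f^2+\ip{Sy}y$ satisfies
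\begin{equation}\label{F2}
\F_2'(f)\A f\le-\kappa\|y\|_{H^1}^2+C\|(1-\Pi)f\|^2,\qquad|\F_2(f)|\le CA\|f\|^2,
\end{equation}
with constants independent of $A$.

{\bf Step 4.} Conclusion.
We take $\F=\F_1+\frac{\lambda_0}A\F_2$. First we fix $\lambda_0>0$ so small that $\F$ is equivalent to $\|f\|^2$ for all $A$. Then we fix $A$ so large that \eqref{F2} absorbs \eqref{F1}.
\end{proof}

\section{Asymptotic stability}
\subsection{Modulation around the solitary wave}
Let $Q=Q_1$ be as in Theorem \ref{thA}, with $c_0=1$. Lemma \ref{ldecay} provides the branch $Q_c$. The function $\Lambda_c=\partial_cQ_c$ satisfies $L\Lambda_1=-Q$, so $\ip{\Lambda_1}Q>0$.

While $u(t)$ is close in $L^2$ to a translate of $Q$, the implicit function theorem gives $C^1$-functions $c(t),\rho(t)$ such that
$$
\eta=u(t,\cdot+\rho)-Q_c\quad\text{is orthogonal to $Q_c$ and $Q_c'$},\qquad\|\eta(0)\|+|c(0)-1|\lesssim\eps .
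$$
The remainder solves
\begin{equation}\label{eta}
\eta_t=\px(G_c\eta-Q_c\eta)-\eta\eta_x+(\dot\rho-c)(Q_c'+\eta_x)-\dot c\Lambda_c .
\end{equation}
Assume that $\|\eta\|+|c-1|\le\delta$ with $\delta$ small, and set $\nu_0=\|\jx^{-1}\eta\|$ and $\nu_1=\|\jx^{-1}\eta\|_{H^1}$. Differentiating the two orthogonality conditions gives
\begin{align*}
\dot c\,\ip{Q_c-\eta}{\Lambda_c}&=\tfrac12\ip{\eta^2}{Q_c'},\\
(\dot\rho-c)\bigl(\|Q_c'\|^2-\ip\eta{Q_c''}\bigr)&=\ip\eta{(Q_c')^2}-\tfrac12\ip{\eta^2}{Q_c''}-\dot c\ip\eta{\Lambda_c'}.
\end{align*}
These identities and the orthogonality conditions imply
\begin{equation}\label{mod}
|\dot c|\lesssim\nu_0^2,\qquad|\dot\rho-c-b(\eta)|+\|(1-\Pi)\eta\|\lesssim\delta\nu_0,\qquad|\dot\rho-c|\lesssim\nu_0 .
\end{equation}
By \eqref{A}, \eqref{mod} and Lemma \ref{ldecay}(ii), equation \eqref{eta} takes the form
\begin{equation}\label{eta2}
\eta_t=\A\eta-\eta\eta_x+(\dot\rho-1)\eta_x+R,\qquad\|\jx R\|\lesssim\delta\nu_1 .
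\end{equation}

\subsection{Proof of Theorem \ref{thA}}
{\bf Step 1.} Orbital stability and integrated decay.
Assume first that $u_0\in H^\infty$. Let $\F$ and $A$ be given by Proposition \ref{plyap}. With $y=\zeta_A\eta$, the norm $\|y\|_{H^1}$ is equivalent to $\nu_1$. An integration by parts gives
$$
\F'(\eta)(-\eta\eta_x)=\frac{2\lambda}3\int\eta y^2+\ip{(\zeta\mathcal Ty)_x}{\eta^2}=O(\delta\nu_1^2),
$$
because $\|\zeta\eta^2\|\le\|y\|_{L^\infty}\|\eta\|$. Similarly, $\F'(\eta)\eta_x=O(\nu_1^2)$ and $\F'(\eta)R=O(\delta\nu_1^2)$. Moreover $|\dot\rho-1|\lesssim\delta$. For small $\delta$, \eqref{lyap}, \eqref{mod} and \eqref{eta2} therefore yield
$$
\frac d{dt}\F(\eta)\le-\kappa\nu_1^2 .
$$
Hence $\|\eta(t)\|^2+\int_0^t\nu_1^2\lesssim\eps^2$, and $|c(t)-c(0)|\lesssim\eps^2$ by \eqref{mod}. For $\eps\ll\delta$, a continuity argument shows that the decomposition is global and that \eqref{main1} holds.

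For $u_0\in L^2$ we approximate by smooth data. The solutions converge in $C([0,T];L^2)$ for each $T$, and the parameters converge with them. So \eqref{main1} persists by lower semicontinuity. Since $\dot c$ is integrable, $c(t)$ converges to some $c^*$.

\medskip\noindent
{\bf Step 2.} Convergence in $L^2(]\beta t,+\infty[)$.
The function $f=u-Q_{c(t)}(\cdot-\rho(t))$ solves the equation of Proposition \ref{pmono}, with
$$
F(t,\cdot+\rho)=-(Q_c\eta)_x+(\dot\rho-c)Q_c'-\dot c\Lambda_c .
$$
Fix $\beta'\in\,]c_\gamma,\beta[$, and reduce $\eps_0$ so that the proposition applies. For $t_0>T$ we take $s_0=(\beta-\beta')t_0$, so that $\Psi(t_0)\ge\pi/2$ on $]\beta t_0,+\infty[$. We use the notation $I,J,y$ of that proposition.

An integration by parts, the decay of $Q_c$ and \eqref{mod} give $|\ip{\Psi f}F|\lesssim\nu_0^2$, uniformly in $s_0$. So \eqref{monoI} yields
\begin{equation}\label{far}
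I(t_0)+\kappa\int_T^{t_0}\|y\|_{H^1}^2\,dt\le I(T)+C\int_T^{t_0}\nu_0^2\,dt .
\end{equation}
This extends to $L^2$ solutions by approximation. For fixed $T$, we have $s_0\to+\infty$ as $t_0\to+\infty$, so $I(T)\to0$ by dominated convergence. The limit superior of the left-hand side of \eqref{far} is thus at most $C\int_T^\infty\nu_0^2$. Letting $T\to\infty$ proves $I(t_0)\to0$, and hence \eqref{main2}.

For small $\eps_0$ we have $\rho(t)-\beta t\to+\infty$. So $\eta(t)\rightharpoonup0$ in $L^2$ and $\nu_0(t)\to0$. By \eqref{mod}, $\dot\rho\to c^*$.

\medskip\noindent
{\bf Step 3.} Convergence in $H^1(]\beta t,+\infty[)$.
If $u_0\in H^1$, the conservation laws bound $u$ in $H^1$. In particular $\eta(t)\rightharpoonup0$ in $H^1$.

We claim that the terms containing $F$ in \eqref{monoJ} are $O(\nu_1^2)$. The only one with two derivatives on $f$ has the form $\int\Psi Q_c(\cdot-\rho)f_xf_{xx}$, and one integration by parts handles it. For the others we use \eqref{mod}, the bounds on $\jx^2Q_c^{(j)}$, the estimate $\|\langle x-\rho\rangle F\|\lesssim\nu_1$, and \eqref{wD} centered at $\rho$. After approximation by smooth solutions, we obtain
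$$
J(t_0)\le J(T)+C\int_T^{t_0}\bigl(\|y\|_{H^1}^2+\nu_1^2\bigr)dt .
$$
As $t_0\to+\infty$, again $J(T)\to0$. By \eqref{far}, $\limsup J(t_0)\le C\int_T^\infty\nu_1^2$ for every $T$. Finally, $\int\Psi f_x^2\le J+CI^{1/2}$, which gives the convergence in $H^1$.

Case (a) is Theorem \ref{thL}. Case (b) follows from Theorem \ref{thP}, since for $c\gg\gamma^2$ the ground state is the even solution close to the rescaled KdV soliton \cite[Proposition 4.1]{ADM2}. \hfill$\square$

\subsection{Proof of Theorem \ref{thP}}
We scale to $c=1$. The branch is then parametrized by $\gamma$ in the interval $\Gamma=\,]-\max(r_*,\frac13)^{-1/2},0]$, and it is analytic by Lemma \ref{ldecay}. Let $Z\subset\Gamma$ be the set where (H2) fails. By Theorem \ref{thL}, $0\notin Z$. We must show that $Z$ has no accumulation point in $\Gamma$. By complex conjugation it suffices to consider $\omega>0$.

\medskip\noindent
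{\bf Step 1.} Compactness.
Let $\gamma_n\in Z$ converge to $\gamma_0\in\Gamma$, and let $L_nv_n'=i\omega_nv_n$ with $\omega_n>0$ and $\|v_n\|_{H^1}=1$. By \eqref{vir2} and the coercivity of $K$, we have $\int U_n|v_n|^2\ge\kappa$. So a subsequence of $v_n$ converges weakly to some $v\ne0$. Since $\omega_nv_n$ is bounded in $H^{-2}$, we may also assume that $\omega_n\to\omega_0\ge0$. Then $Lv'=i\omega_0v$.

Write $\Lambda=-L^{-1}Q$. Testing the equation of $v_n$ against $Q_n'$ and then against $\Lambda_n$ shows that $v_n\perp\Lambda_n$. Hence $v\perp\Lambda$. If $\omega_0=0$, then $v\in\C Q$, which contradicts $\ip\Lambda Q>0$. So $\omega_0>0$, and $Z$ is closed in $\Gamma$.

\medskip\noindent
{\bf Step 2.} Complex dilation.
The construction of $\A$ and its skew-adjointness use only (H1). In the splitting $H^1=\X\oplus\C Q'\oplus\C\Lambda$, the operator $\px L$ is triangular:
$$
\px Lf=\A f-b(f)Q'\ \ (f\in\X),\qquad\px L\Lambda=-Q',\qquad\px LQ'=0 .
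$$
Apply the spectral theorem to $\A$. It shows that $H=-i\px L$ has real spectrum on $H^1$. It also shows that, for $\omega>0$, the strong limit of $\tau(H-\omega-i\tau)^{-1}$ as $\tau\downarrow0$ exists, and is nonzero exactly when $\omega$ is an eigenvalue.

For real $\theta$ and $f_\theta=f(e^{-\theta}\cdot)$, we have $(Hf)_\theta=H(\theta,\gamma)f_\theta$, where
$$
H(\theta,\gamma)=-ie^\theta\px\bigl(e^{2\theta}D^2+\gamma e^\theta D+1-Q_\theta\bigr).
$$
The dilated profile $Q_\theta$ solves $(e^{2\theta}D^2+\gamma e^\theta D+1)Q_\theta=Q_\theta^2/2$. By Lemma \ref{ldecay}(ii), $H(\theta,\gamma)$ therefore extends holomorphically to complex $(\theta,\gamma)$ near $(0,\gamma_0)$, with domain $H^4$. It is a relatively compact perturbation of the multiplier
$$
e^{3\theta}\xi^3+\gamma e^{2\theta}\xi|\xi|+e^\theta\xi .
$$
Take $\theta=-i\vartheta$ with $\vartheta>0$ small, and $\gamma$ real near $\gamma_0$. Since $\gamma_0^2<3$, this symbol has negative imaginary part for $\xi>0$ and negative real part for $\xi<0$. A Neumann series shows that $Re^{i\pi/4}$ is in the resolvent set for large $R$. So the resolvent of $H(\theta,\gamma)$ is meromorphic in a neighborhood of $\mathcal O=\{\operatorname{Re}z>0,\ \operatorname{Im}z\ge0\}$.

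Let $f,g$ be polynomials times a Gaussian. As in \cite{AC}, analytic continuation, first in $\theta$ and then in $z$, gives
$$
\int g\,(H-z)^{-1}f=e^{-\theta}\int g_\theta\,(H(\theta,\gamma)-z)^{-1}f_\theta
$$
in the interior of $\mathcal O$. The functions $f$, and likewise the functions $f_\theta$, form a dense set. Consequently, the eigenvalues of $H(\theta,\gamma)$ in $\mathcal O$ are real, and they are exactly the positive eigenvalues of $H$.

\medskip\noindent
{\bf Step 3.} Conclusion.
Let $\gamma_0$ be an accumulation point of $Z$, approached from one side by $\gamma_n\in Z$. Let $\omega_n\to\omega_0>0$ be as in Step 1. By analytic perturbation theory \cite[Chapter VII]{Kato}, the eigenvalues of $H(\theta,\gamma)$ near $\omega_0$ are given by finitely many convergent series
$$
z(t)=\omega_0+\sum_{k\ge1}a_kt^k,\qquad\gamma=\gamma_0\pm t^p ,
$$
where the sign is that of $\gamma_n-\gamma_0$. One of these series is real along a sequence $t_n\downarrow0$, so its coefficients are real.

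Suppose that $a_k\ne0$ for some $k$ not divisible by $p$, and take the least such $k$. For $t=\tau e^{\pm i\pi/p}$ the parameter $\gamma$ is real, and
$$
\operatorname{Im}z=\pm a_k\tau^k\sin(\pi k/p)+O(\tau^{k+1}).
$$
For small $\tau>0$ this is positive for one choice of sign, which contradicts Step 2. So $z$ is a real-valued analytic function of $\gamma$, and $Z$ contains a neighborhood of $\gamma_0$ in $\Gamma$.

The set of accumulation points of $Z$ is therefore open and closed in $\Gamma$. It does not contain $0$, so it is empty. \hfill$\square$

\section{Appendix}
\subsection{Proof of Lemma \ref{lcom}}
By scaling, it suffices to prove the first claim for $A=1$. The kernels of $D$ and $\px D$ are the finite parts of $-\frac1\pi(x-x')^{-2}$ and $\frac2\pi(x-x')^{-3}$. So the operator in question has the locally bounded kernel
$$
\frac2{\pi(x-x')^2}\Bigl(\frac{\Phi(x)-\Phi(x')}{(x-x')\zeta(x)\zeta(x')}-1\Bigr).
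$$
Set $x=\tan\alpha$, $x'=\tan\alpha'$ and $d=\alpha-\alpha'$. The unitary map $f\mapsto f(\tan\alpha)/\cos\alpha$ turns this into the following kernel on $]-\frac\pi2,\frac\pi2[$:
$$
0\le\frac2\pi\,\frac{\cos\alpha\cos\alpha'}{\sin^2d}\Bigl(\frac d{\sin d}-1\Bigr)\le\frac1{2\pi\sin^2(d/2)}\Bigl(\frac d{\sin d}-1\Bigr)\le\frac C{\pi-|d|}.
$$
Here we used $\cos\alpha\cos\alpha'\le\cos^2(d/2)$. The last kernel is bounded on $L^2$ by Hilbert's inequality. Identity \eqref{com} now follows from $2\ip{\Phi f}{\px Df}=\ip{[\Phi,\px D]f}f$ and
$$
2\ip{\Phi f}{\px(D^2+c)f}=-3\|y'\|^2-c\|y\|^2+\int\zeta(\zeta^{-1})''y^2 .
$$

\subsection{Proof of Lemma \ref{ldecay}}
Let $f\in H^1$ solve $Gf=Vf+h$, where $V\in\{Q,Q/2\}$ and $h\in\Y$. Bootstrapping gives $Q,f\in H^\infty$. By Calder\'on's estimate, $[G,\Phi_A]f$ is bounded in $L^2$ uniformly in $A$. Hence
$$
\|\Phi_Af\|_{H^2}\le C+C\|V\Phi_Af\| .
$$
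Since $V$ vanishes at infinity, the last term can be absorbed up to a constant. So $xf\in H^2$, and another bootstrap gives $f\in\Y$. In particular $Q\in\Y$, and thus $x^2Q^2\in H^\infty$.

Now $\hat Q=\widehat{Q^2}/(2\sigma)$. The distribution $(1/\sigma)''$ is a finite measure, and $(\xi/\sigma)''$ is bounded. It follows that $x^2Q\in L^\infty$ and $x^2Q'\in H^\infty$. This proves (i).

For (ii), we apply the analytic implicit function theorem to $Q=\frac12(\alpha D^2+\gamma'D+c)^{-1}Q^2$ in the space of even $f$ with $f,xf\in H^k$. The linearization is an injective compact perturbation of the identity, so it is invertible. The formula for $\hat Q$ then gives holomorphy in the remaining norms.

\subsection{Proof of Lemma \ref{lcons}}
Since $\gamma>-\sqrt3$, the map $\xi\mapsto\xi\sigma(\xi)$ is an increasing homeomorphism of $\R$. Define $\phi$ by $\phi(\xi\sigma(\xi))=1/\sigma(\xi)$. Then $\phi$ is even, positive and continuous, and $\phi(\omega)\sim|\omega|^{-2/3}$ at infinity. Moreover $\phi(-i\A_0)=G^{-1}$. We set
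$$
1+\W=\mathcal L\,\phi(-i\A).
$$
This operator is real and bounded on $H^1$. It is symmetric because $\ip{(1+\W)f}g=(\phi(-i\A)f,g)_*$. The same formula gives $\ip{(1+\W)f}{\A f}=0$. By duality and interpolation, $\W$ is bounded on $L^2$.

Next, $\mathcal L$ is an isomorphism from $H^2$ to $L^2$, and the domain of $\phi(-i\A)^{-1/2}$ is $H^2$. So for $f\in H^1$,
$$
\|f\|^2=(f,\mathcal L^{-1}f)_*\lesssim\|\phi(-i\A)^{1/2}f\|_*\,\|\mathcal L^{-1}f\|_{H^2}\lesssim\ip{(1+\W)f}f^{1/2}\|f\| .
$$
This proves that $1+\W\ge\kappa$.

It remains to prove compactness. We have
$$
\W=(\mathcal L-G)\phi(-i\A)+G\bigl(\phi(-i\A)-\phi(-i\A_0)\bigr),
$$
and $\mathcal L-G$ is compact from $H^3$ to $H^1$. So it suffices to show that $\phi(-i\A)-\phi(-i\A_0)$ is compact from $H^1$ to $H^3$.

Consider the Banach space of continuous functions $\psi$ with norm $\sup\langle\omega\rangle^{2/3}|\psi(\omega)|$. The maps $\psi\mapsto\psi(-i\A)$ and $\psi\mapsto\psi(-i\A_0)$ are continuous from this space into the bounded operators from $H^1$ to $H^3$. The functions for which the difference is compact therefore form a closed subspace $\mathcal E$.

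By the resolvent identity, $\mathcal E$ contains $(t\pm i\omega)^{-1}$ for all $t\ge1$. A measure that annihilates these functions has vanishing Cauchy transform, so it is zero. By the Hahn--Banach theorem, $\mathcal E$ thus contains every $\psi=o(|\omega|^{-2/3})$.

Finally, \eqref{V} and $\|(t\pm\A)^{-1}\|_{H^1\to H^3}\lesssim t^{-1/3}$ give
$$
\|(t\pm\A)^{-1}-(t\pm\A_0)^{-1}\|_{H^1\to H^3}\lesssim t^{-1}.
$$
So $\mathcal E$ also contains
$$
\psi_0(\omega)=\int_1^\infty t^{-2/3}\Bigl(\frac1{t+i\omega}+\frac1{t-i\omega}\Bigr)dt\sim C_0|\omega|^{-2/3},\qquad C_0>0 .
$$
Since $\phi-\psi_0/C_0=o(|\omega|^{-2/3})$, we conclude that $\phi\in\mathcal E$.

\end{document}
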